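# Dynamic scaling and complete gelation in exchange-driven growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Naim and Krapivsky predicted in 2003 that exchange-driven growth with kernel $i^\mu j^\nu+i^\nu j^\mu$ becomes self-similar whenever $\mu,\nu\le 2$ and $(\mu,\nu)\ne(2,2)$. This was known only for $\mu=\nu$, where a change of time makes the equation linear. We prove it for all nonnegative exponents in this range, including the gelling regime and the boundary where the profile has an $x^{-5}$ tail. The profile is unique, attracts every solution with finite second moment, and depends only on the large-size behaviour of the kernel. In the non-gelling regime the result holds for a large class of homogeneous kernels, including every regular kernel that is concave in each variable. We also prove Esenturk's gelation conjecture for symmetric kernels.

## 1. Introduction

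In exchange-driven growth, clusters of sizes $i,j\ge1$ exchange one monomer at rate $K_{ij}=K_{ji}$, and empty clusters take no further part. The concentrations satisfy

$$
\dot c_j=a_{j+1}c_{j+1}-2a_jc_j+a_{j-1}c_{j-1},\qquad a_j=\sum_{i\ge1}K_{ji}c_i\quad(j\ge1),\qquad a_0=0. \tag{1.1}
$$

Write $M_p=\sum_{j\ge1}j^pc_j$. We normalise the initial mass to $M_1=1$ and use $\ell=M_2$ as the typical cluster size. Unless stated otherwise,

$$
0\le\nu\le\mu\le2,\quad \nu<2,\qquad \gamma=\mu+\nu,\quad \delta=2-\nu,\qquad B(x,y)=x^\mu y^\nu+x^\nu y^\mu .
$$

The *scaling hypothesis* says that $c_j(t)\approx\ell^{-2}\Phi(j/\ell)$, with a profile $\Phi$ independent of the initial data [LR, BK]. Ben-Naim and Krapivsky [BK] predicted it for $K=B$ throughout the range above. They also predicted that for $\gamma>3$ all mass is lost at a single finite time, and that $\Phi$ decays like $x^{-5}$ when $\mu=2$. At $\mu=\nu=2$ they found multiscaling instead, and for $\mu>2$ instantaneous gelation.

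### Previous results

- Esenturk [E] proved global existence for symmetric $K\le CB$ with $\gamma\le3$, and local existence for $K_{ij}\le Ci^2j^2$. He conjectured finite-time gelation when $K_{ij}\ge C i^\mu j^\nu$ and $\mu+\nu>3$.
- Eichenberg and Schlichting [ES] proved the growth rates and weak convergence to the profile for the product kernels $(ij)^\lambda$, $0\le\lambda<2$. They need only a finite moment of order $\max(1,\lambda)$. Their proof uses a time change that makes (1.1) linear.
- Si and Giri [SG] relaxed the moment assumptions in the existence theory. They proved finite-time blow-up of a moment on the edge $\mu=2$, $\nu>1$, and instantaneous gelation for superquadratic kernels. See [LS] for a continuous version of the model.
- The long-time results in [S, EV] concern convergence to equilibrium when empty clusters can be refilled.

To my knowledge, convergence to self-similarity has not been proved for any non-product kernel, even $K_{ij}=i+j$. For comparison, the main convergence results for Smoluchowski's equation concern the solvable kernels [MP] and small perturbations of the constant kernel [CT].

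### Results

A *solution* on $[0,T)$ is a nonnegative solution of the integrated form of (1.1) with $M_2$ locally bounded. It is *maximal* if $T=\infty$ or $M_2$ is unbounded on $[0,T)$. Maximal solutions exist when some initial moment of order greater than 2 is finite [E, Corollary 3]; see [SG] for weaker assumptions. We do not need uniqueness.

The notation $X\asymp Y$ means $C^{-1}Y\le X\le CY$. Constants may depend on the kernel and the solution, but not on time or cluster size.

**Theorem 1 (rates and complete gelation).** *Let $K_{ij}\asymp B(i,j)$. Every maximal solution satisfies $M_1\equiv1$ on $[0,T)$, $\ell\to\infty$ as $t\to T$, and*

$$
M_p\asymp\ell^{p-1}\quad(0\le p\le2),\qquad \dot\ell\asymp\ell^{\gamma-2}.
$$

*In particular, $T<\infty$ if and only if $\gamma>3$. In that case $\sum_jc_j(t)\asymp(T-t)^{1/(\gamma-3)}$, so all mass is lost at time $T$.*

Call a kernel $K$ on $(0,\infty)^2$ *regular* if it is smooth, symmetric and homogeneous of degree $\gamma$, with $K\asymp B$ and $|x^n\partial_x^nK|\le C_nK$ for all $n$. Call $K$ *admissible* if either $K=B$, or $K$ is regular, $\mu<2$, and the following condition holds.

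**(C)** $K=b\,x^\mu y^\nu+P+Q$, where $P$ and $Q$ are $C^1$ in $y$, $P(x,\cdot)$ is convex with $P(x,0+)=0$, $Q(x,\cdot)$ is concave and nonnegative, and

$$
b\,x^\mu y^\nu\le\alpha K,\qquad Q-y\,\partial_yQ\le\beta K,\qquad \alpha(1-\nu)+2\beta<3-\gamma .
$$

Here $b,\alpha,\beta\ge0$ are constants, with $b=\alpha=0$ if $\nu\ge1$.

Section 7 verifies (C), when $\mu<2$ and $\gamma<3$, for:

- every regular kernel that is concave in each variable;
- every regular kernel that is nondecreasing and convex in each variable;
- the kernels $B$ and $(xy)^\nu(x+y)^{\mu-\nu}$.

For a measure $f$ on $(0,\infty)$, write $M_p(f)=\int x^pf$, $Kf(x)=\int K(x,y)f(dy)$ and $\langle Kf,f\rangle=\int (Kf)f$.

**Theorem 2 (dynamic scaling).** *Let $K$ be admissible.*

*(a) There is exactly one function $\Phi>0$ with $M_0(\Phi)<\infty$ and $M_1(\Phi)=M_2(\Phi)=1$ such that*

$$
\Phi(x)\,K\Phi(x)=\omega\,x\int_x^\infty\Phi,\qquad \omega=2\langle K\Phi,\Phi\rangle. \tag{1.2}
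$$

*It is smooth, and $\Phi\asymp x^{1-\nu}$ near $0$. If $\mu<2$, then $-\log\Phi\asymp x^{2-\mu}$ near infinity. If $\mu=2$, then $\Phi=Cx^{1-\nu}(1+mx^\delta)^{-1-4/\delta}$ with $m=M_\nu(\Phi)$, so $\Phi$ decays like $x^{-5}$.*

*(b) Suppose $K_{ij}\asymp B(i,j)$ and $K_{ij}/K(i,j)\to1$ as $\min(i,j)\to\infty$. For every maximal solution and every continuous $\varphi$ with $|\varphi|\le C(1+x^2)$,*

$$
\ell\sum_j\varphi(j/\ell)\,c_j(t)\longrightarrow\int\varphi\,\Phi\qquad(t\to T).
$$

*Moreover,*

$$
\begin{cases}
\ell\sim\big((3-\gamma)\,\omega t\big)^{1/(3-\gamma)},&\gamma<3,\\
\log\ell\sim\omega t,&\gamma=3,\\
\ell\sim\big((\gamma-3)\,\omega\,(T-t)\big)^{-1/(\gamma-3)},&\gamma>3.
\end{cases}
$$

*(c) If $K_{ij}=K(i,j)$, then $\ell^2c_j-\Phi(j/\ell)\to0$ uniformly for $j/\ell$ in compact subsets of $(0,\infty)$, and*

$$
\sum_j\big(\ell+j^2/\ell\big)\,\big|c_j(t)-\ell^{-2}\Phi(j/\ell)\big|\longrightarrow0 .
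$$

When $\gamma\ge3$ or $\mu=2$, Theorem 2 covers only kernels asymptotic to $B$. It gives no rate of convergence.

### Method

Rescaled solutions converge along subsequences to eternal solutions of a nonlocal diffusion equation. The main work is to show that there is only one eternal solution.

Under (C), this follows from a contraction in a metric built from the convex order and dilations, modelled on Thompson's metric [T]. In the gelling regime we instead prove a one-sided differential Harnack inequality, in the spirit of [LY], and combine it with a moment inequality.

The time changes extend those of [BK, ES]. Comparison of diffusions in convex order is classical [H]. Comparing a solution with a rescaled time shift of itself goes back to [BC].

## 2. Rates and gelation

Let $\Delta$ denote the second difference, and let $K_{ij}\asymp B(i,j)$. If $\varphi_0=0$ and $\Delta\varphi$ is bounded, then

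$$
\frac d{dt}\sum_j\varphi_jc_j=\sum_j(\Delta\varphi)_j\,a_jc_j .
$$

To see this, multiply $\varphi$ by a smooth cutoff $\chi(j/N)$. The second differences remain uniformly bounded, and $\sum a_jc_j\le CM_2^2$, so dominated convergence applies.

Thus $M_1\equiv1$ and $\dot\ell=2\sum a_jc_j\asymp M_\mu M_\nu$. The quantities $u_j=\sum_i(i-j)_+c_i$ satisfy

$$
\dot u_j=a_jc_j=a_j\Delta u_j\quad(j\ge1),\qquad u_0=1,\qquad M_0=1-u_1. \tag{2.1}
$$

In particular, $M_0$ is nonincreasing.

**Lemma 3.** *Suppose (2.1) holds with $a_j\in L^1_{\rm loc}$ and $a_j\ge\rho(t)j^r$, where $\rho>0$ and $0\le r<2$. Then*

$$
M_0(t)\le C_r\Big(\int_0^t\rho\Big)^{-1/(2-r)} .
$$

*Proof.* Put $\epsilon=2-r$ and $\phi(z)=C\int_z^\infty e^{-x^\epsilon}dx$, normalised by $\phi(0)=1$. Then $\phi''=\epsilon z^{\epsilon-1}|\phi'|$, and $\phi''(z')\ge\frac12\phi''(z)$ for $z/2\le z'\le z$.

Define $\lambda^\epsilon=\frac3{16}\epsilon^2\int_0^t\rho$ and $\underline u_j=\phi(j/\lambda)$. With $z=j/\lambda$,

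$$
\Delta\underline u_j=\lambda^{-2}\int_{-1}^1(1-|x|)\,\phi''\Big(\frac{j+x}\lambda\Big)dx\ge\tfrac3{16}\lambda^{-2}\phi''(z).
$$

Hence

$$
a_j\Delta\underline u_j\ge\tfrac3{16}\epsilon\rho\lambda^{-\epsilon}z|\phi'(z)|=\dot{\underline u}_j .
$$

The difference $\underline u_j-u_j$ is nonpositive initially, vanishes at $j=0$, and is at most $\phi(N/\lambda)$ at $j=N$. The maximum principle on $\{0,\dots,N\}$, followed by $N\to\infty$, gives $u_j\ge\underline u_j$. Therefore $M_0\le1-\phi(1/\lambda)\le C/\lambda$. ∎

**Proof of Theorem 1.** Put $\lambda^\delta=\int_0^tM_\mu$. Since $a_j\ge C^{-1}M_\mu j^\nu$, Lemma 3 gives $M_0\le C/\lambda$. Also $\dot\ell\le CM_\nu\frac d{dt}\lambda^\delta$. We apply Hölder's inequality in two cases.

- If $\nu\le1$, then $M_\nu\le M_0^{1-\nu}\le C\lambda^{\nu-1}$, so $\dot\ell\le C\dot\lambda$.
- If $\nu>1$, then $M_\nu\le\ell^{\nu-1}$, so $\frac d{dt}\ell^\delta\le C\frac d{dt}\lambda^\delta$.

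In both cases $\ell\le C(1+\lambda)$. Since also $M_0\le1$, we get $M_0\le C/\ell$.

Hölder's inequality now gives $M_p\le C\ell^{p-1}$ for $0\le p\le2$. The reverse bound follows from $M_pM_{2-p}\ge1$. Hence $\dot\ell\asymp\ell^{\gamma-2}$, and the remaining statements follow by integration and maximality. ∎

The same lemma gives gelation without any upper bound on the kernel. In [E], a solution need only have $a_j\in L^1_{\rm loc}$, and the equation $\dot c_0=a_1c_1$ is added. The sum $c_0+M_0$ is called the volume. It is conserved by every limit of the truncated systems of [E], because their mass is bounded.

**Proposition 4 (Esenturk's conjecture for symmetric kernels).** *Let $K_{ij}=K_{ji}\ge k_0i^\mu j^\nu$, with $k_0>0$ and any real exponents satisfying $\mu+\nu>3$. There is $T_*<\infty$, depending only on $k_0$ and $\mu+\nu$, such that no solution of mass one in the sense of [E] conserves both mass and volume on $[0,T_*]$.*

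*Proof.* Suppose both are conserved. The identity

$$
u_j=M_1-j(c_0+M_0)+\sum_{i=0}^{j}(j-i)c_i
$$

then gives (2.1). By symmetry, $K_{ij}\ge k_0(ij)^r$ for some $r\in(3/2,2)$. So $\Lambda(t)=\int_0^tM_r\le k_0^{-1}\int_0^ta_1$ is finite. Hölder's inequality and Lemma 3 give

$$
\dot\Lambda=M_r\ge\max\{1,M_0^{1-r}\}\ge\max\{1,C^{-1}\Lambda^{(r-1)/(2-r)}\}.
$$

The last exponent exceeds one, so $\Lambda$ blows up within a bounded time. ∎

*Remark.* The conjecture in [E] also allows emission into empty clusters, at rates $K_{j0}>0$. In that generality it is false. Take $K_{ij}=i^2j^2$, $K_{j0}=j^2$, and initial data $c_0=3/4$, $c_1=1/4$. For the truncated systems, [E, Lemma 1] gives $\dot M_2\le2M_2^2-3(M_2-\frac14)$ and $\dot M_3\le6M_2M_3$. Thus $M_2\le\frac12$ for all time, and the limit is a global mass-conserving solution.

## 3. Eternal solutions and comparison

From now on $K$ is admissible. Let $\mathcal M$ be the set of nonnegative measures on $(0,\infty)$ with $M_1=1$ and $M_0,M_2<\infty$. For $f\in\mathcal M$, set

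$$
u_f(x)=\int(y-x)_+\,f(dy).
$$

Then $u_f''=f$ and $1-xM_0\le u_f\le\min(1,M_2/x)$.

Write $f\preceq g$ if $u_f\le u_g$. This implies $\int\varphi f\le\int\varphi g$ for every convex $\varphi$ with $\varphi(0+)\le0$ and $|\varphi|\le C(1+x^2)$. Indeed, set $\varphi(0)=0$ and approximate $\varphi$ by its piecewise linear interpolants.

Define dilations of measures and of coefficients by

$$
u_{D_rf}(x)=u_f(e^{-r}x),\qquad S_ra(x)=e^{2r}a(e^{-r}x).
$$

Equivalently, $\int\varphi\,D_rf=e^{-r}\int\varphi(e^rx)f(dx)$. Then

$$
M_p(D_rf)=e^{(p-1)r}M_p(f),\qquad K(D_rf)=e^{(\gamma-3)r}S_r(Kf). \tag{3.1}
$$

**Definition.** An *eternal solution* is a vaguely continuous map $f:\mathbb R\to\mathcal M$ with $M_2(f(\tau))=e^\tau$ and $M_0(f(\tau))\le Ce^{-\tau}$ that satisfies, in distributions on $\mathbb R\times(0,\infty)$,

$$
\partial_\tau f=(af)'',\qquad a=\frac{e^\tau Kf}{2\langle Kf,f\rangle}. \tag{3.2}
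$$

By (3.1), if $f$ is eternal then so is $\tau\mapsto D_{-h}f(\tau+h)$.

**Theorem 5 (Liouville theorem).** *There is at most one eternal solution.*

The proof occupies Sections 4 and 5. We first collect the common tools.

As in Section 2, an eternal solution has $M_p\asymp e^{(p-1)\tau}$ for $0\le p\le2$. Therefore

$$
a/x^2\asymp(xe^{-\tau})^{\mu-2}+(xe^{-\tau})^{\nu-2}. \tag{3.3}
$$

Since $\int af$ is locally bounded in time, a cutoff at infinity allows test functions that vanish near $0$ and are eventually linear. Thus $u=u_f$ satisfies the first identity below. The second follows from $M_p=p(p-1)\int x^{p-2}u\,dx$ and Tonelli's theorem:

$$
\partial_\tau u=af=au'',\qquad \frac{dM_p}{d\tau}=p(p-1)\int x^{p-2}af\quad(1<p\le2). \tag{3.4}
$$

The coefficient $a$ is locally bounded below, and all its $x$-derivatives are locally bounded. Interior regularity and the strong maximum principle for linear parabolic equations [BKRS, L] show that $f$ is a positive function, smooth in $x$, with all $x$-derivatives locally Lipschitz in time.

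A *flow* is a pair $(f,a)$ solving $\partial_sf=(af)''$ that is obtained from an eternal solution by an increasing, locally bi-Lipschitz change of time. If $(f,a)$ is a flow, so is $(D_rf,S_ra)$.

**Lemma 6 (comparison).** *Let $(f,a)$ and $(\tilde f,\tilde a)$ be flows on the same time interval, with $M_2(\tilde f)\le CM_2(f)$. If $\tilde a\le a$ everywhere, then $\tilde f\preceq f$ at all times.*

*Proof.* Change time in both flows so that $f$ is an eternal solution. Put $z(\tau,y)=(\tilde u-u)(\tau,e^{\tau+y})$ and $\sigma=a/x^2$. Since $\tilde u''\ge0$,

$$
z_\tau\le\sigma(z_{yy}-z_y)+z_y .
$$

Also $z\le\min(1-u,\tilde u)\le\min(1,Ce^{-|y|})$.

By (3.3), on a strip $|y|\le R$ the coefficient $\sigma$ is bounded above and below uniformly in $\tau$. For large $k$, the function $h=2e^{kR}-e^{ky}\ge1$ therefore satisfies $\sigma(h''-h')+h'\le-\vartheta h$ there, for some $\vartheta>0$. The maximum principle gives

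$$
z\le Ce^{-R}+e^{-\vartheta(\tau-\tau_0)}h\qquad(\tau\ge\tau_0,\ |y|\le R).
$$

Let $\tau_0\to-\infty$ and then $R\to\infty$. ∎

## 4. The Liouville theorem by contraction

For $f,g\in\mathcal M$, define

$$
\operatorname{dist}(f,g)=\inf\{r\ge0:\ D_{-r}f\preceq g\preceq D_rf\}\in[0,\infty].
$$

The infimum is attained when it is finite.

### 4.1 Kernels satisfying (C)

Put

$$
\mathcal A[f]=M_\nu(f)^{-\alpha}Kf,\qquad \kappa=3-\gamma-\alpha(1-\nu)>2\beta .
$$

By (3.1), $\mathcal A[D_rf]=e^{-\kappa r}S_r\mathcal A[f]$.

**Lemma 7.** *There is $q\in[0,1)$ such that, for $f,g\in\mathcal M$, the inequality $\operatorname{dist}(f,g)\le r$ implies $\mathcal A[g]\le S_{qr}\mathcal A[f]$.*

*Proof.* Constants in this proof depend only on $K$. First let $r\le1$, and put $f_\pm=D_{\pm r}f$. Convexity gives $Pg\le Pf_+$, and concavity gives $Qg\le Qf_-$. For $|t|\le r$,

$$
-\frac d{dt}Q(D_tf)=(Q-y\partial_yQ)(D_tf)\le\beta K(D_tf)\le\beta(1+Cr)Kf_+ ,
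$$

where the last step uses $|K-y\partial_yK|\le CK$. Hence

$$
Qg\le Qf_++(2\beta r+Cr^2)Kf_+ .
$$

Put $m=M_\nu(g)/M_\nu(f_+)$. If $\alpha>0$, then $\nu<1$, so $1\le m\le e^{2r}$ and

$$
bx^\mu\big(M_\nu(g)-M_\nu(f_+)\big)\le\alpha(m-1)Kf_+ .
$$

If $\alpha=0$, then $b=0$. In both cases,

$$
\frac{\mathcal A[g]}{\mathcal A[f_+]}\le m^{-\alpha}\big(1+\alpha(m-1)+2\beta r+Cr^2\big)\le e^{2\beta r+C'r^2}.
$$

Since $|x\partial_xK|\le CK$, we also have $S_r\mathcal A[f]\le e^{C''(1-q)r}S_{qr}\mathcal A[f]$. Choose $q\in[0,1)$ with $C''(1-q)\le(\kappa-2\beta)/2$. The claim then holds for all $r$ below a fixed $r_0>0$.

For general $r$, define $f_t\in\mathcal M$ for $0\le t\le r$ by

$$
u_{f_t}(x)=\max\{u_f(e^tx),\,u_g(e^{r-t}x)\}.
$$

The right side is convex, nonincreasing, Lipschitz and integrable, and equals $1$ at $0$. So it does define an element of $\mathcal M$. We have $f_0=f$, $f_r=g$ and $\operatorname{dist}(f_t,f_{t'})\le|t-t'|$. Apply the local estimate along a fine partition of $[0,r]$, using that the maps $S_t$ form an order-preserving group. ∎

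Now let $f,\tilde f$ be eternal solutions. Run each with its own clock

$$
s=\int_{-\infty}^\tau\frac{e^{\tau'}M_\nu^\alpha}{2\langle Kf,f\rangle}\,d\tau'\asymp e^{\kappa\tau}.
$$

This gives two flows on $(0,\infty)$, with $a=\mathcal A[f]$ and $\tilde a=\mathcal A[\tilde f]$. Both have $M_p\asymp s^{(p-1)/\kappa}$, so $a\asymp\tilde a$.

For $r\ge0$ we have $S_ra\ge C^{-1}e^{(2-\mu)r}a$, and likewise for $\tilde a$. Since $\mu<2$, it follows that $\tilde a\le S_ra$ and $a\le S_r\tilde a$ for large $r$. By Lemma 6,

$$
r_*=\sup_s\operatorname{dist}(f(s),\tilde f(s))<\infty .
$$

Lemma 7 gives $\tilde a\le S_{qr_*}a$ and $a\le S_{qr_*}\tilde a$. Lemma 6 then gives $r_*\le qr_*$, so $r_*=0$. Since $\tau=\log M_2$, the two eternal solutions coincide.

### 4.2 Two further cases with $K=B$

If $\mu=\nu$, take $\mathcal A[f]=Kf/M_\nu=2x^\nu$ and $\kappa=\delta$. The preceding argument applies with $q=0$.

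If $\mu=2$ and $\nu\le1$, keep the clock $\tau$. Then

$$
a=\tfrac14\big(x^2+e^\tau x^\nu/M_\nu\big). \tag{4.1}
$$

The map $S_r$ fixes the first term and multiplies the second by $e^{\delta r}$. Hence $r_*<\infty$ as before. Moreover, $\tilde f\preceq D_rf$ implies $1/M_\nu(\tilde f)\le e^{(1-\nu)r}/M_\nu(f)$. The same argument therefore applies with $q=(1-\nu)/(2-\nu)$.

Since $B$ satisfies (C) when $\nu\le1$ and $\mu<2$ (Section 7), only one case remains.

## 5. The Liouville theorem for $K=B$ with $1<\nu<\mu\le2$

This case contains all the non-product gelling kernels $B$. Here $0<\delta<1$. Given an eternal solution, put

$$
d=\mu-\nu,\qquad A(x)=x^\mu+x^\nu,\qquad L=(M_\mu/M_\nu)^{1/d}\asymp e^\tau .
$$

Then $Kf=M_\nu L^\mu A(x/L)$. So there is a clock $s\in\mathbb R$, with $ds/d\tau\asymp1$, in which $a=S_{\log L}A$.

By (3.4), the derivatives of $M_\mu$ and $M_\nu$ involve only moments of orders in $(0,2]$. These moments are continuous in time and satisfy $M_p\asymp e^{(p-1)\tau}$. Thus

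$$
\xi(s)=\frac d{ds}\log L
$$

is bounded and continuous. Let $\zeta=\sup_s\xi(s)$.

We work in the moving frame $F=D_{-\log L}f$. Write $U=u_F$, $W=-U'$ and $m_p=M_p(F)$. Then $m_p\asymp1$ for $0\le p\le2$, and

$$
m_\mu=m_\nu,\qquad U_s=(v-\xi)\,xW,\qquad\text{where } v=\frac{AF}{xW}>0. \tag{5.1}
$$

We will show that $v\equiv\zeta$.

### Step 1: $v\le\zeta$

The function $S_rA$ is increasing in $r$. Hence $a(s+h)\le S_{\zeta h}a(s)$ for $h>0$. Lemma 6 gives

$$
u(s+h,x)\le u(s,e^{-\zeta h}x).
$$

Differentiating at $h=0$ gives $af\le-\zeta xu'$, which is $v\le\zeta$.

### Step 2: a differential Harnack inequality

**Lemma 8.** *For each $s$, the function $x\mapsto x^\delta(\zeta-v)$ is nondecreasing.*

*Proof.* Put $y=\log x$, $\sigma=A/x^2=e^{(\mu-2)y}+e^{-\delta y}$ and $\eta=-\sigma_y/\sigma$. Then

$$
2-\mu<\eta<\delta,\qquad \eta_y=-(\delta-\eta)(\eta-2+\mu).
$$

Consequently $\eta_*=\eta+\eta_y/\delta$ satisfies $0\le\eta_*\le\eta$.

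From (5.1),

$$
(\log W)_y=-v/\sigma,\qquad(\log W)_s=-v_y-(v-\xi)(1-v/\sigma).
$$

Equating mixed derivatives gives

$$
v_s=\sigma v_{yy}+(\sigma+\xi-2v)v_y+\eta v(\xi-v). \tag{5.2}
$$

All $y$-derivatives of $v$ are $C^1$ in $s$, because $\xi$ is continuous.

Set $E=v_y/\delta$ and $Z=v+E$. The lemma is equivalent to $Z\le\zeta$. Let

$$
\mathcal L=\partial_s-\sigma\partial_y^2-G\partial_y,\qquad G=(1-\eta)\sigma+\xi-2v .
$$

Differentiating (5.2) and using $E_y=Z_y-\delta E$ gives

$$
\mathcal LZ=-(1-\delta)\eta\sigma E-2\delta E^2+\eta_*v(\xi-v)+\eta E(\xi-2v).
$$

Substituting $\xi-v=E-(Z-\xi)$, we obtain

$$
\mathcal LZ=-(1-\delta)\eta\sigma E-(2\delta-\eta)E^2-(\eta-\eta_*)vE-(\eta_*v+\eta E)(Z-\xi).
$$

Where $Z>\zeta$, Step 1 gives $E\ge Z-\zeta>0$, and also $Z>\xi$. All four terms are then nonpositive, and

$$
\mathcal LZ\le-\delta(Z-\zeta)^2\qquad\text{on }\{Z>\zeta\}. \tag{5.3}
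$$

Next, $Z$ is bounded on $\{y\le0\}$. Indeed, near $y_0\le0$, rescale time by the factor $\sigma(y_0)\ge2$. On a unit cylinder, (5.2) becomes a uniformly parabolic linear equation for the bounded function $v$. Its leading coefficient is uniformly smooth, and its drift and source are uniformly bounded. The interior gradient estimate [L] bounds $v_y$ independently of $y_0$ and $s$.

We now construct a barrier. Fix $\varepsilon\in(0,1)$ and $s_0\in\mathbb R$, and let $h(z)=z_+^3/(1-z)^2$ for $z<1$. For $s>s_0$ and $y<R$, put

$$
\Psi=\varepsilon+\frac1{\delta(s-s_0)}+\frac1R\log(1+e^{-y})+\varepsilon h(y/R).
$$

We use four bounds:

- $G$ is bounded below;
- $G$ and $\sigma$ are bounded on $\{y\ge0\}$;
- $\sigma e^y/(1+e^y)^2$ is bounded;
- $|h'|+|h''|\le C(1+h^2)$.

For large $R$, they give

$$
\sigma\Psi_{yy}+G\Psi_y\le\frac CR(1+h^2)\le\delta\varepsilon^2(1+h^2).
$$

Hence $\mathcal L\Psi\ge-\delta\Psi^2$.

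On $(s_0,s_1]\times(-\infty,R)$, the function $Z$ is bounded, while $\Psi\to\infty$ as $s\to s_0$, $y\to-\infty$ or $y\to R$. If $Z-\zeta-\Psi$ were positive somewhere, it would attain a positive maximum. At that point, (5.3) would give

$$
0\le\mathcal L(Z-\Psi)\le-\delta(Z-\zeta)^2+\delta\Psi^2<0 .
$$

So $Z\le\zeta+\Psi$. Let $R\to\infty$, then $s_0\to-\infty$ and $\varepsilon\to0$. ∎

### Step 3: a moment inequality

For $0<p\le2$ we have $m_p=p\int x^{p-1}W\,dx$. For $p\in\{\mu,\nu\}$, define

$$
g_p=\frac p{m_p}\int x^{p-1}(\zeta-v)W\,dx=\zeta-\frac{p\,(m_{p+\mu-2}+m_{p+\nu-2})}{m_p}. \tag{5.4}
$$

By Step 1, $g_p\ge0$. By (3.4), $\frac d{ds}\log m_p=(p-1)(\zeta-\xi-g_p)$. Since $m_\mu=m_\nu$, it follows that

$$
d\,(\zeta-\xi)=(\mu-1)g_\mu-(\nu-1)g_\nu. \tag{5.5}
$$

**Lemma 9.** *There is $\theta=\theta(\mu,\nu)<1$ such that $(\nu-1)g_\nu\le\theta(\mu-1)g_\mu$ for all $s$.*

*Proof.* If $g_\nu\le g_\mu$, the inequality holds with $\theta=(\nu-1)/(\mu-1)$.

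Suppose $g_\nu>g_\mu$. By (5.4) and $m_\mu=m_\nu$,

$$
\nu(m_{\gamma-2}+m_{2\nu-2})<\mu(m_{2\mu-2}+m_{\gamma-2}).
$$

Log-convexity of moments gives $m_{2\mu-2}/m_{\gamma-2}\le m_\mu/m_\nu=1$. Therefore

$$
\nu\,m_{2\nu-2}\le(2\mu-\nu)\,m_{\gamma-2}. \tag{5.6}
$$

By Lemma 8, both $x^d$ and $x^\delta(\zeta-v)$ are nondecreasing. Chebyshev's integral inequality for the finite measure $x^{2\nu-3}W\,dx$ gives

$$
\frac{g_\mu}{g_\nu}\ge\frac{\mu\int x^{\gamma-3}W\,dx}{\nu\int x^{2\nu-3}W\,dx}
=\frac{\mu\,(2\nu-2)\,m_{\gamma-2}}{\nu\,(\gamma-2)\,m_{2\nu-2}} .
$$

Combining this with (5.6),

$$
\frac{(\mu-1)g_\mu}{(\nu-1)g_\nu}\ge\frac{2\mu(\mu-1)}{(\gamma-2)(2\mu-\nu)}=\frac{2\mu(\mu-1)}{2\mu(\mu-1)-d\delta}>1 .
$$

Take the larger of the two resulting values of $\theta$. ∎

### Step 4: rigidity

Choose $s_n$ with $\xi(s_n)\to\zeta$. By (5.5) and Lemma 9, $g_\mu(s_n)\to0$. Put

$$
W_\zeta(x)=\exp\Big(-\zeta\int_0^x\frac{z\,dz}{A(z)}\Big),
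$$

and note that

$$
W'+\frac{\zeta x}AW=\frac xA(\zeta-v)W\ge0. \tag{5.7}
$$

*Case $\mu=2$.* By (5.4), $g_2=\zeta-4$ is independent of $s$. Hence $\zeta=4$ and $g_2\equiv0$. So $v\equiv\zeta$, and $W$ is a multiple of $W_4$.

*Case $\mu<2$.* The functions $W(s_n,\cdot)$ are nonincreasing and bounded by $C\min(1,x^{-2})$. A subsequence therefore converges pointwise, and the limit has integral $1$. The right side of (5.7) tends to zero in $L^1_{\rm loc}$, so the limit is a positive multiple of $W_\zeta$.

The constraint $m_\mu=m_\nu$ reads $\int\psi W=0$, where $\psi=\mu x^{\mu-1}-\nu x^{\nu-1}$. Dominated convergence gives

$$
\int\psi\,W_\zeta=0. \tag{5.8}
$$

The function $\psi$ changes sign exactly once, from negative to positive, at some $x_0$. Suppose $W_1,W_2>0$ both integrate to zero against $\psi$, and $H=W_1/W_2$ is nondecreasing. Then

$$
\int\psi\,(H-H(x_0))\,W_2=0
$$

with a nonnegative integrand, so $H$ is constant.

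This has two consequences. First, at most one value of $\zeta$ satisfies (5.8). Second, $W(s,\cdot)/W_\zeta$ is nondecreasing by (5.7), so it is constant for every $s$.

In both cases $W=W_\zeta/\int W_\zeta$, with $\zeta$ depending only on $\mu$ and $\nu$. Thus $f(\tau)$ is a dilate of one fixed measure, and the condition $M_2=e^\tau$ fixes the dilation. This completes the proof of Theorem 5. ∎

## 6. Proof of Theorem 2

### Compactness

Take a maximal solution as in (b) and times $t_n\to T$. Put $\ell_n=\ell(t_n)$. Define $f_n(\tau)\in\mathcal M$ by

$$
\int\varphi\,f_n(\tau)=\ell_n\sum_j\varphi(j/\ell_n)\,c_j(t),\qquad\text{where }\ell(t)=\ell_ne^\tau .
$$

By Theorem 1, $f_n$ is defined on any given bounded interval $I$ for large $n$, and

$$
M_2(f_n)=e^\tau,\qquad M_0(f_n)\le Ce^{-\tau}.
$$

Let $K_n(i/\ell_n,j/\ell_n)=\ell_n^{-\gamma}K_{ij}$, and let $\Delta_n$ be the second difference quotient with mesh $1/\ell_n$. For $\varphi\in C_c^\infty(0,\infty)$,

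$$
\frac d{d\tau}\int\varphi f_n=\int a_n\,\Delta_n\varphi\;f_n,\qquad a_n=\frac{e^\tau K_nf_n}{2\langle K_nf_n,f_n\rangle}. \tag{6.1}
$$

The coefficients $a_n$ satisfy (3.3) uniformly in $n$. By Arzelà–Ascoli, a subsequence of $f_n$ converges vaguely, locally uniformly in $\tau$, to some $f$. Moments of orders in $(0,2)$ converge. In particular $M_1(f)=1$. Also $M_0(f)\le Ce^{-\tau}$ and $M_2(f)\le e^\tau$.

We must exclude concentration of clusters at $0$. At a grid point $x$, the function $u_n=u_{f_n}$ satisfies

$$
\partial_\tau u_n(x)=\ell_na_n(x)f_n(\{x\}),\qquad 0\le1-u_n(x)\le C_Ix .
$$

Hence $\int_If_n(\{x\})\,d\tau\le C_I\ell_n^{-1}x^{1-\nu}$. Summing over grid points gives

$$
\int_If_n\big((0,\varepsilon]\big)\,d\tau\le C_I\,\varepsilon^\delta. \tag{6.2}
$$

### The limit is eternal

Consider $\langle K_nf_n,f_n\rangle$, and $K_nf_n(x)$ for $x$ in a compact subset of $(0,\infty)$. Sizes below $\varepsilon\le1$ contribute at most $C_If_n((0,\varepsilon])$ to these quantities, and this is controlled by (6.2). On $[\varepsilon,\infty)^2$ we have $K_n/K\to1$ uniformly.

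If $\mu<2$, sizes above $R$ contribute $O(R^{\mu-2})$. So $a_n$ converges to the coefficient in (3.2).

If $\mu=2$, then $K=B$, and

$$
K_nf_n\to M_\nu(f)x^2+e^\tau x^\nu,\qquad \langle K_nf_n,f_n\rangle\to2e^\tau M_\nu(f).
$$

So $a_n$ converges to the coefficient in (4.1).

In both cases the convergence holds in $L^1(I)$, locally uniformly in $x$. Passing to the limit in (6.1) gives $\partial_\tau f=(af)''$.

It remains to show that $m=M_2(f)$ equals $e^\tau$. The derivation of (3.4) applies to $f$ and gives

$$
m'=e^\tau\quad(\mu<2),\qquad m'=\tfrac12(m+e^\tau)\quad(\mu=2).
$$

Thus $e^\tau-m$ is a constant in the first case and a multiple of $e^{\tau/2}$ in the second. It lies in $[0,e^\tau]$ for all real $\tau$, so it vanishes. Hence $f$ is an eternal solution.

### Proof of (a)

Maximal solutions exist for $K_{ij}=K(i,j)$, so an eternal solution $f$ exists. By Theorem 5, it equals $D_{-h}f(\cdot+h)$ for every $h$. Therefore $f(\tau)=D_\tau\Phi$, where $\Phi=f(0)$ is smooth and positive.

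For a family of this form, the equation $\partial_\tau u=af$ is exactly (1.2). Conversely, every solution of (1.2) with the stated moments generates an eternal solution. This proves existence and uniqueness.

Integrating (1.2) gives

$$
\Phi(x)=M_0(\Phi)\,\frac{\omega x}{K\Phi(x)}\exp\Big(-\int_0^x\frac{\omega z\,dz}{K\Phi(z)}\Big).
$$

The stated bounds follow from $K\Phi\asymp x^\mu+x^\nu$. If $\mu=2$ and $m=M_\nu(\Phi)$, then $K\Phi=mx^2+x^\nu$ and $\omega=4m$, which gives the explicit formula.

### Proof of (b)

Every subsequential limit is the same, so $f_n(\tau)\to D_\tau\Phi$ vaguely for every sequence $t_n\to T$.

By (6.2), $\int_IM_0(f_n)\,d\tau\to\int_Ie^{-\tau}M_0(\Phi)\,d\tau$ for every bounded interval $I$. Each $M_0(f_n(\tau))$ is nonincreasing in $\tau$, and the limit is continuous. Hence $M_0(f_n(0))\to M_0(\Phi)$.

The measures $(1+x^2)f_n(0)$ therefore converge vaguely to $(1+x^2)\Phi$, and their total masses converge. So they converge against all bounded continuous functions. This is the first assertion.

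It follows that

$$
\ell^{2-\gamma}\dot\ell\,\big|_{t=t_n}=2\langle K_nf_n(0),f_n(0)\rangle\to\omega .
$$

Integrating $\dot\ell\sim\omega\ell^{\gamma-2}$ gives the asymptotics of $\ell$.

### Proof of (c)

Now the difference quotients of $a_n$ of every order are locally bounded, uniformly in $n$. Let $\nabla$ and $\bar\nabla$ be the forward and backward difference quotients, and put $z_k=\nabla^ku_n$. From $\partial_\tau u_n=a_n\nabla\bar\nabla u_n$ and the discrete Leibniz rule,

$$
\partial_\tau z_k=\nabla\big(a_n\bar\nabla z_k+r_k\big)\qquad(k\ge1).
$$

Here $r_1=0$, and $r_k$ is a combination of translates of $z_2,\dots,z_k$ with locally bounded coefficients.

Multiply by $\chi^2z_k$, where $\chi$ is a smooth space-time cutoff, and sum by parts. This is the usual Caccioppoli estimate: local space-time $L^2$ bounds on $z_1,\dots,z_k$ give a local $L^\infty_\tau L^2_x$ bound on $z_k$ and a local space-time $L^2$ bound on $z_{k+1}$. Since $|z_1|\le M_0(f_n)\le C_I$, we can apply it successively for $k=1,2,3$.

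Thus the piecewise linear interpolants of $\ell_n^2c_j(t_n)=\nabla\bar\nabla u_n(0,j/\ell_n)$ are bounded in $H^1_{\rm loc}(0,\infty)$. By (b), they converge locally uniformly to $\Phi$.

In the weighted sum, the terms with $j/\ell\notin[1/R,R]$ contribute an amount that is uniformly small for large $R$. This follows from (b) for $c_j$ and from the bounds in (a) for $\Phi$. The remaining terms tend to zero by the locally uniform convergence. ∎

## 7. Kernels satisfying (C)

Throughout this section $K$ is regular, $\mu<2$ and $\gamma<3$. Put $k(y)=K(1,y)$. Terms and constants of (C) that are not mentioned are zero.

**Nondecreasing kernels, convex in each variable.** If $\nu>0$, take $P=K$. If $\nu=0$, take $b=k(0+)$, $\alpha=1$ and $P=K-bx^\mu$. The required inequality is $1<3-\mu$.

**Kernels concave in each variable.** Put $\epsilon(y)=yk'/k$. By positivity, concavity and homogeneity, both $\epsilon$ and $\gamma-\epsilon$ lie in $[0,1]$. Take $Q=K$ and

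$$
\beta=1-\inf\epsilon\le1-(\gamma-1)_+ .
$$

Then $2\beta<3-\gamma$ unless $\gamma=1$ and $\inf\epsilon=0$.

Concavity gives $\epsilon(y)\ge1/R$ whenever $k(Ry)\ge2k(y)$. Since $k\asymp y^\nu+y^\mu$, the exceptional case forces $(\mu,\nu)=(1,0)$. In that case the same observation gives $\alpha\in(0,1]$ such that $\epsilon\ge\alpha$ wherever $k\ge\frac43k(0+)$. Take $b=\alpha k(0+)$ and $Q=K-bx$. At $x=1$, and hence everywhere by homogeneity,

$$
\frac{Q-y\partial_yQ}K=1-\epsilon-\frac{\alpha k(0+)}k\le1-\tfrac34\alpha=:\beta .
$$

Thus $\alpha+2\beta<2$, as required.

**The kernels $B$ and $(xy)^\nu(x+y)^{\mu-\nu}$.** For the second kernel,

$$
k''=y^{\nu-2}(1+y)^{\mu-\nu-2}\big[\nu(\nu-1)+2\nu(\mu-1)y+\mu(\mu-1)y^2\big].
$$

Both kernels are therefore concave in each variable if $\mu\le1$, and nondecreasing and convex in each variable if $\nu\ge1$.

If $\nu<1<\mu$, then $P=K-x^\mu y^\nu$ is nonnegative and convex in $y$, with $P(x,0+)=0$, for both kernels. Take $b=\alpha=1$. The required inequality $1-\nu<3-\gamma$ is exactly $\mu<2$.
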